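\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\title{Counting supersingular curves of genus 2\\ with prescribed zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kb}{\bar k}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\Nsp}{N^{\mathrm{sp}}}
\newcommand{\Nsg}{N^{\mathrm{sg}}}
\newcommand{\ph}{\varphi}
\renewcommand{\arraystretch}{1.45}

\begin{document}
\maketitle

\section*{Introduction}
Let $k$ be a finite field with $q=p^m$ elements. How many curves of genus 2 over $k$ have a given supersingular zeta function? Maisner and Nart answered this question for $p=2$ \cite{mn}. For $p$ odd one knows when the number is zero, by work of Howe \cite{ho} and of Howe, Nart and Ritzenthaler \cite{hnr}. Here we find the number itself, for every odd $p$, every $m$ and every supersingular isogeny class (Theorem \ref{main}). Together with \cite{mn}, this settles the question over all finite fields. Curves are counted up to $k$-isomorphism and without weights. For example, if $p\equiv1\pmod 4$ and $m$ is odd, exactly $(q+1)h(-8p)/4$ curves have Weil polynomial $t^4+q^2$, where $h(-8p)$ is the class number of $\Q(\sqrt{-2p})$.

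The closest earlier counts in odd characteristic concern superspecial curves. Ibukiyama, Katsura and Oort counted them over $\kb$ \cite{iko}. Over the prime field, Xue and Yu counted the principally polarized surfaces with Weil polynomial $(t^2-p)^2$ \cite{xy}, and Dang obtained the weighted number of superspecial curves with each Weil polynomial, for $p\ge7$ \cite{da}. Cardona and Nart listed the zeta functions of the supersingular curves with many automorphisms \cite{cn}, and Achter and Howe gave upper bounds for the split supersingular classes \cite{ah}.

The explicit equations used in \cite{mn} are special to characteristic 2. We replace them by the families of Moret-Bailly \cite{mb}, and we take from Katsura and Oort \cite{ko} the idea of studying fixed points of automorphisms on these families. In section \ref{inv} we count the rational superspecial members of a family, and the rational families through a superspecial surface. In section \ref{mass} we obtain weighted counts; for $m$ odd we use there two trace formulas for quaternion hermitian lattices, due to Hashimoto, Ibukiyama and Katsura. The weights are removed in section \ref{count}, and the results are tabulated in section \ref{tables}.

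\section{Supersingular curves of genus 2 in odd characteristic}\label{prel}
This section contains the notation and the known facts that we need. From now on $p$ is odd. The symbol $[x]_{\mathcal P}$ means $x$ if the condition $\mathcal P$ holds and $0$ otherwise. We put
$$\delta_2=[1]_{p\equiv3\,(4)},\qquad \delta_3=[1]_{p\equiv2\,(3)},\qquad \delta_8=[1]_{p\equiv5,7\,(8)},$$
and $\Phi_n$ is the $n$-th cyclotomic polynomial. We write $\pi$ for the Frobenius endomorphism over $k$, and we identify a Weil polynomial $f=t^4+a_1t^3+a_2t^2+qa_1t+q^2$ with the couple $(a_1,a_2)$. The Weil polynomial of a curve determines its zeta function and the isogeny class of its jacobian, and conversely.

By the theorems of Weil and Torelli, a curve of genus 2 is the same thing as a principally polarized abelian surface that is not geometrically a polarized product, and both have the same automorphisms. The hyperelliptic involution is $-1$; the other involutions are called \emph{elliptic}. A supersingular surface is \emph{superspecial} if, without its polarization, it is a product of elliptic curves over $\kb$. Equivalently, the relative Frobenius $F$ satisfies $\ker F^2=\ker p$. Otherwise the surface is \emph{supergeneral}. Our aim is to compute
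$$N(f)=\Nsg(f)+\Nsp(f),$$
where the two terms count the $k$-isomorphism classes of supergeneral and of superspecial curves with Weil polynomial $f$. All our counts are invariant under the quadratic twist $f(t)\mapsto f(-t)$.

The \emph{mass} of a collection of objects is the sum of $1/|\Aut X|$ over their isomorphism classes. Isomorphisms and automorphisms are taken over the field on which the objects are considered. We use two rules constantly.
\begin{enumerate}
\item[(M1)] If a finite set $S(X)$ is functorially attached to each $X$, the pairs $(X,s)$ with $s\in S(X)$ have mass $\sum_X|S(X)|/|\Aut X|$. In particular, the number of classes of objects $X$ is the mass of the pairs $(X,\alpha)$ with $\alpha\in\Aut X$.
\item[(M2)] If an object over $\kb$ has a model over $k$, its models over $k$ have total mass $1$ (see \cite{vv}).
\end{enumerate}
Over $\kb$, the supersingular elliptic curves and the superspecial principally polarized surfaces have respective masses \cite{hi,ek}
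\begin{equation}\label{masses}
\frac{p-1}{24},\qquad \frac{(p-1)(p^2+1)}{5760}.
\end{equation}
The supersingular elliptic curves over $\kb$ endowed with an automorphism $u\ne\pm1$ have mass
\begin{equation}\label{ell}
\frac{\delta_2}2\ \text{ for $u$ of order }4,\qquad \frac{\delta_3}3+\Bigl[\frac16\Bigr]_{p=3}\ \text{ for each of the orders }3,\,6.
\end{equation}

We need the classical list of automorphisms of curves of genus 2 in the following form.

\begin{lem}\label{aut}
Let $p\ge5$. A curve of genus 2 over $\kb$ with an automorphism other than $\pm1$ is isomorphic to a pair $(C,\alpha)$ of the following table or, in rows c, f, g, to $(C,-\alpha)$. Here $\zeta_n$ is a primitive $n$-th root of unity, $P$ is the characteristic polynomial of $\alpha$ on the jacobian $J$, and $Z$ is the centralizer of $\alpha$ in $\Aut C$.
$$\begin{array}{c|l|l|c|c|l}
 &C&\alpha&P&\text{eigenvalues on }\Lie J&|Z|\\\hline
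a&y^2=x^6+ax^4+bx^2+1&(-x,y)&\Phi_1^2\Phi_2^2&1,\,-1&4\ (12)\\
b&y^2=x^5+ax^3+x&(-x,\zeta_4y)&\Phi_4^2&\zeta_4,\,-\zeta_4&4\ (8)\\
c&y^2=x^6+ax^3+1&(\zeta_3x,y)&\Phi_3^2&\zeta_3,\,\zeta_3^2&6\ (12)\\
d&y^2=x^6+1&(\zeta_6x,y)&\Phi_3\Phi_6&\zeta_6,\,\zeta_6^2&12\\
e&y^2=x^5+x&(\zeta_8^2x,\zeta_8y)&\Phi_8&\zeta_8,\,\zeta_8^3&8\\
f&y^2=x^5+1,\ p\ne5&(\zeta_5x,y)&\Phi_5&\zeta_5,\,\zeta_5^2&10\\
g&y^2=x^5-x,\ p=5&(x+1,y)&\Phi_5&1,\,1\text{ (not semisimple)}&10
\end{array}$$
The value in parentheses occurs for a single class of pairs, the one whose parameters vanish. Rows d, e, f, g contain $2,2,4,1$ classes respectively. In rows b and c there are exactly $4$ and $6$ involutions $\sigma$ with $\sigma\alpha\sigma=\alpha^{-1}$.
\end{lem}

\begin{proof}
The automorphism induced on $\mathbb P^1$ is conjugate to $x\mapsto x+1$ or to $x\mapsto\zeta_nx$, and it permutes the six branch points. In the first case $p=5$ and we get row g; the elements of $Z$ induce translations, so $|Z|=10$.

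In the second case the branch locus consists of orbits of length $n$ and a subset of $\{0,\infty\}$. This gives rows a--f, after a scaling and possibly the substitution $(1/x,y/x^3)$. An automorphism that centralizes or inverts $\alpha$ preserves $\{0,\infty\}$, so it is $(vx,wy)$ or $(v/x,wy/x^3)$. Those of the first kind commute with $\alpha$ and those of the second kind do not. Substitution in the equations gives $|Z|$ and the number of classes. The involutions of the second kind are given by $v^2=1$, $w^2=v$ in row b, and by $v^3=w^2=1$ in row c.

The eigenvalues are read from $dx/y$ and $x\,dx/y$. The polynomial $P$ is determined by the genera of the quotients of $C$ by the powers of $\alpha$.
\end{proof}

For $p\ge5$, the curve $y^2=x^6+1$ is supersingular iff $\delta_3=1$, and $y^2=x^5+x$ is supersingular iff $\delta_8=1$. The curve $C_5\colon y^2=x^5+1$ is ordinary, superspecial or supergeneral according as $p\equiv1$, $-1$ or $\pm2\pmod5$ \cite[\S1]{iko}.

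\begin{cor}\label{sgaut}
The only supergeneral curve over $\kb$ with more than two automorphisms is $C_5$, for $p\equiv\pm2\pmod5$. Its automorphism group is $\mu_{10}$.
\end{cor}

\begin{proof}
In rows a--e the curve has an elliptic involution. Then $J$ is $(2,2)$-isogenous to a product, and it is superspecial if it is supersingular. The curve of row g is that of row e. Hence, for a supergeneral curve, $\Aut C/\{\pm1\}$ is a $5$-subgroup of $S_6$, and it is nontrivial only in row f. For $p=3$ see \cite[Theorem 2.2]{ho}.
\end{proof}

There are no superspecial curves of genus 2 for $p=3$ \cite[Proposition 3.1]{iko}. The next lemma is the standard description of the models of a superspecial variety (compare \cite{ik,hnr}).

\begin{lem}\label{models}
Let $X$ run over the polarized superspecial abelian varieties.
\begin{enumerate}
\item If $m$ is even, the relation $\pi=\sqrt q\,\gamma$ gives an equivalence between the objects $X$ over $k$ and the pairs $(X,\gamma)$ over $\kb$ with $\gamma\in\Aut X$.
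\item If $m$ is odd, the relation $\pi=p^{(m-1)/2}\pi_0$ gives an equivalence between the objects over $k$ and the objects over $\F_p$, with Frobenius $\pi_0$. Moreover, $\gamma:=\pi^2/q$ is a $k$-automorphism of $X$.
\item An isogeny between $X_{\kb}$ and another superspecial variety descends to $k$ iff it is stable under $\gamma$ (for $m$ even), or iff it descends to $\F_p$ (for $m$ odd).
\end{enumerate}
\end{lem}

\begin{proof}
By Weil descent, a model over $k$ is an isomorphism $\iota\colon X^{(q)}\to X$, and then $\pi=\iota F^m$. The map $\theta=F^2/p\colon X\to X^{(p^2)}$ is an isomorphism. It respects polarizations and commutes with all homomorphisms between superspecial varieties. Its iterates identify $X^{(q)}$ functorially with $X$ if $m$ is even, and with $X^{(p)}$ if $m$ is odd. This proves the equivalences and the third assertion. For $m$ odd, $\gamma$ is the automorphism attached to $X$ over $\F_{q^2}$, and it commutes with $\pi$.
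\end{proof}

We finish with the families of Moret-Bailly \cite{mb,ko}. The letter $B$ will denote an abelian surface with a polarization whose kernel is geometrically $\alpha_p\times\alpha_p$. Such a surface is superspecial, and its subgroups $H$ of order $p$ correspond to the lines of $\Lie B$. The polarization descends to a principal polarization of every $A=B/H$. We call the isogeny $B\to A$ a \emph{branch} of $A$. A supergeneral principally polarized surface has exactly one branch.

We say that $H$ is \emph{special} if $B/H$ is superspecial. This means that $\theta$ descends to $B/H$, that is, $\theta(H)=H^{(p^2)}$. Thus there are $p^2+1$ special subgroups over $\kb$.

For $B$ over $k$, let $r(B)$ be the number of its $k$-rational special subgroups. For a superspecial principally polarized surface $A$ over $k$, let $c(A)$ be the number of its $k$-rational branches. A pair $(B,H)$ over $k$ is the same thing as a surface $B/H$ with a rational branch. Hence, summing over the objects with a fixed Weil polynomial, (M1) gives
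\begin{gather}
\sum_B\frac{r(B)}{|\Aut B|}=\sum_A\frac{c(A)}{|\Aut A|},\label{double}\\
\sum_B\frac{q+1-r(B)}{|\Aut B|}=\sum_{C\text{ supergeneral}}\frac1{|\Aut C|}.\label{sgmass}
\end{gather}
We denote by $M_B(f)$, $M_A(f)$, $M_C(f)$ the respective masses of the surfaces $B$, of the superspecial principally polarized surfaces, and of the superspecial curves, over $k$ and with Weil polynomial $f$.

\section{Computation of the invariants $c$, $r$}\label{inv}
We express both invariants in terms of the automorphism $\gamma$ of Lemma \ref{models}.

\subsection*{Computation of $c$}
\begin{prop}\label{c}
Let $A$ be a superspecial principally polarized surface over $\kb$ and let $\gamma\in\Aut A$. The number of $\gamma$-stable branches is $p+1$ if $\gamma$ is a scalar on $\Lie A$, and it is $1$ if $\gamma$ is not semisimple on $\Lie A$. Otherwise it is the number of eigenvalues $z$ of $\gamma$ on $\Lie A$ with $z^{p+1}\ne1$. For $m$ even, this number is the invariant $c$ of the model attached to $\gamma$.

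If $m$ is odd, a model with $\pi^2=q$ has $c=p+1$.
\end{prop}

\begin{proof}
Let $D$ be the covariant Dieudonn\'e module of $A$ over the Witt ring $W$, with its perfect alternating pairing. We have $FD=VD$ and $\Lie A=D/FD$. The formula $(x|y)=\langle x,Fy\rangle\bmod p$ defines a nondegenerate form on $\Lie A$. It is linear in $x$, $p$-linear in $y$, and invariant under $\gamma$.

The isogenies of degree $p$ onto $A$ correspond to the submodules $D'=Wx+FD$ with $x\notin FD$. The dual lattice of $D'$ is $D''=\{y\in F^{-1}D:\langle y,x\rangle\in W\}$. We have a branch iff $F$ and $V$ kill $D''/D'$. Comparing lengths, this means $FD''=VD''=D'$, or equivalently $F^{-1}x,V^{-1}x\in D''$. Both conditions say that $(x|x)=0$. The binary form $(x|x)$ has degree $p+1$, and its gradient does not vanish for $x\ne0$, by nondegeneracy. So the branches are $p+1$ distinct lines of $\Lie A$.

A scalar fixes all of them. If $\gamma$ is not semisimple, it acts on $\mathbb P(\Lie A)$ with order $p$ and one fixed point, which must be one of the $p+1$ branches. Suppose that $x,y$ are eigenvectors with eigenvalues $z\ne z'$. Then
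$$(z^{p+1}-1)(x|x)=0,\qquad (z'z^p-1)(y|x)=0.$$
If $z^{p+1}\ne1$, the line of $x$ is a branch. If $z^{p+1}=1$, then $(y|x)=0$, and $(x|x)\ne0$ by nondegeneracy. The assertion for $m$ even follows from Lemma \ref{models}.

For $m$ odd we may assume $q=p$. If $\pi^2=p$, then $F=V$ on the Dieudonn\'e module over $\Z_p$, and there $\langle x,Fy\rangle=\langle Fx,y\rangle=-\langle y,Fx\rangle$. Hence all the $p+1$ rational lines are branches.
\end{proof}

\subsection*{Computation of $r$}
\begin{prop}\label{r}
If $\gamma=\pm1$, then $r(B)=p^2+1$ for $m$ even and $r(B)=p+1$ for $m$ odd. If $\gamma\ne\pm1$, then $\gamma$ is not a scalar on $\Lie B$, and:
\begin{enumerate}
\item $r(B)=1$ if $p$ divides the order of $\gamma$;
\item $r(B)=0$ if $\gamma$ has order $5$ or $10$ and $p\ne5$;
\item $r(B)=2$ in all other cases with $m$ even;
\item for $m$ odd, $r(B)=1+\leg{-1}p$ if $\gamma^2=-1$, and $r(B)=1+\leg{-3}p$ if $\gamma^2+\gamma+1=0$.
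\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma=\pm1$. For $m$ even, all special subgroups are rational by Lemma \ref{models}. For $m$ odd we may assume $q=p$. Then the $p+1$ rational quotients $B/H$ have $F^2=\pm p$, so they are superspecial.

Consider any automorphism other than $\pm1$ of $B_{\kb}$, and a subgroup $H$ stable under it. By Corollary \ref{sgaut}, either $H$ is special or $B/H$ is the supergeneral jacobian of $C_5$. The subgroups of the second kind form at most one orbit under $\Aut B_{\kb}$, by uniqueness of the branch. So only finitely many $H$ are stable, and $\Aut B_{\kb}/\{\pm1\}$ acts faithfully on $\mathbb P(\Lie B)$.

Now let $\gamma\ne\pm1$. A rational special subgroup is $\gamma$-stable, by Lemma \ref{models} applied over $k$ or over $\F_{q^2}$. In case 2, a $\gamma$-stable special subgroup would give a superspecial $A$ with an automorphism of order $5$ fixing a branch. A polarized product has no such automorphism, so $A$ would be the jacobian of $C_5$ with $p\equiv-1\pmod5$. This contradicts Proposition \ref{c}.

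Outside case 2 all $\gamma$-stable subgroups are special, so $r(B)$ is the number of rational eigenlines of $\gamma$ on $\Lie B$. In case 1 there is a single eigenline, necessarily rational. In case 3 there are two, and they are rational by Lemma \ref{models}. In case 4 the characteristic polynomial of $\gamma$ on $\Lie B$ is $t^2+1$ or $t^2+t+1$, because $\gamma$ is not a scalar.
\end{proof}

\section{Computation of the masses}\label{mass}
In this section we determine $M_B(f)$ and $M_C(f)$, and also the masses of the superspecial curves endowed with an automorphism.

\subsection*{Curves with elliptic involutions}
Let $p\ge5$ and let $K$ be $k$ or $\kb$. The pairs $(C,\sigma)$ over $K$, with $\sigma$ an elliptic involution, are equivalent to the \emph{gluing data} $(E_1,E_2,\psi)$ that are nondegenerate \cite{ka,hlp}. Here $E_1,E_2$ are elliptic curves and $\psi\colon E_1[2]\to E_2[2]$ is an isomorphism over $K$. The datum is \emph{degenerate} if $\psi$ is the restriction of a $\kb$-isomorphism $E_1\to E_2$. The jacobian is the quotient of $E_1\times E_2$ by the graph of $\psi$, with $\sigma=(1,-1)$, and its polarization restricts to twice the principal one on each $E_i$.

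For $d\in\{2,3\}$, a \emph{$d$-pair} is a curve with an automorphism $\rho$ such that $\rho+\rho^{-1}=d-2$; thus $\rho$ has order $2d$. A \emph{$d$-triple} $(C,\sigma,\sigma')$ is a curve with two elliptic involutions such that $\rho=\sigma\sigma'$ has this property. By Lemma \ref{aut}, each $d$-pair over $\kb$ comes from exactly $2d$ triples, and their involutions $\sigma$ form a coset of $\langle\rho\rangle$.

An isogeny of degree $d$ between elliptic curves is \emph{exceptional} if it is $\kb$-isomorphic to $1+u$, where $u$ is an automorphism of order $2d$. There is one such isogeny over $\kb$. It has $2d$ automorphisms, it has a model over $\F_p$, and it is supersingular iff $\delta_d=1$. The other isogenies of degree $d$ have only the automorphisms $\pm1$. Indeed, an automorphism that preserves the kernel has an eigenvalue in $\F_d$. If it is not $\pm1$, it is therefore $\pm u$ with $u$ of order $2d$, and its only stable subgroup of order $d$ is $\ker(1+u)$.

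\begin{lem}\label{dih}
For a $d$-triple put $E=(1+\sigma)J$, $E'=(1+\sigma')J$, and let $\ph\colon E\to E'$ be the restriction of $1+\sigma'$. This gives an equivalence between the $d$-triples over $K$ and the non-exceptional isogenies of degree $d$ over $K$. Exchanging $\sigma$ and $\sigma'$ replaces $\ph$ by its dual $\hat\ph$.
\end{lem}

\begin{proof}
The maps $1+\sigma\colon J\to E$ and $1+\sigma'\colon J\to E'$ are dual to the inclusions. Hence $\hat\ph$ is the restriction of $1+\sigma$, and $\hat\ph\ph=2+\rho+\rho^{-1}=d$. Under the sum map $E\times E'\to J$, the polarization and the two involutions become
$$\Lambda=\begin{pmatrix}2&\hat\ph\\ \ph&2\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&\hat\ph\\0&-1\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}-1&0\\ \ph&1\end{pmatrix}.$$
So the sum map has degree $4-d$, and it is an isomorphism for $d=3$. For $d=2$, its kernel lies in $\ker\Lambda=\ker\ph\times\ker\hat\ph$ and meets both factors trivially, so it is the diagonal of this group. Thus the triple is recovered functorially from $\ph$.

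Conversely, for any $\ph$ of degree $d$, these formulas define a principally polarized surface with two involutions such that $\sigma\sigma'+\sigma'\sigma=d-2$. The polarization is twice the principal one on $E$ and on $E'$. If the surface is geometrically a polarized product, both involutions must therefore exchange the factors. Then it is $E\times E$ with $\sigma(x,y)=(y,x)$ and $\rho=(u,u^{-1})$, where $u$ has order $2d$. This product gives the isogeny $1+u$. Hence the surface is a jacobian exactly when $\ph$ is not exceptional.
\end{proof}

\subsection*{The case $m$ even}
We label the isogeny classes by the characteristic polynomial $P(t)=q^{-2}f(\sqrt q\,t)$ of $\gamma$, and we list only one of $P(t)$, $P(-t)$.

\begin{prop}\label{mceven}
For $p\ge5$, the mass $M_C(P)$ vanishes outside the following list:
\begin{gather*}
M_C(\Phi_1^4)=\frac{(p-1)(p-2)(p-3)}{5760},\qquad M_C(\Phi_1^2\Phi_2^2)=\frac{(p-1)(p-3)}{96},\\
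M_C(\Phi_4^2)=\frac{p-1-2\delta_2}{32},\qquad M_C(\Phi_3^2)=\frac{p-1-\delta_3}{36},\\
M_C(\Phi_3\Phi_6)=\frac{\delta_3}6,\qquad M_C(\Phi_8)=\frac{\delta_8}4,\qquad M_C(\Phi_5)=\Bigl[\frac25\Bigr]_{p\equiv4\,(5)}+\Bigl[\frac1{10}\Bigr]_{p=5}.
\end{gather*}
\end{prop}

\begin{proof}
By Lemma \ref{models} these are masses of pairs $(C,\gamma)$ over $\kb$. Put $e=(p-1)/24$. The first value is obtained by removing from (\ref{masses}) the products, which have mass $e^2/2$. The supersingular gluing data have mass $6e^2$. A degenerate $\psi$ comes from exactly two isomorphisms, so the degenerate data have mass $e/2$; this gives the second value. By Lemma \ref{dih}, the supersingular $d$-pairs have mass
$$\frac1{2d}\Bigl((d+1)e-\frac{\delta_d}{2d}\Bigr),$$
which gives the next two. The rest is read from Lemma \ref{aut}.
\end{proof}

The following masses are the terms of the class number formula of Hashimoto and Ibukiyama for the non-principal genus \cite{hi}. We derive them geometrically, in the spirit of \cite{ko}.

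\begin{prop}\label{mbeven}
For every odd $p$, the mass $M_B(P)$ vanishes outside the following list:
\begin{gather*}
M_B(\Phi_1^4)=\frac{p^2-1}{5760},\qquad
M_B(\Phi_4^2)=\Bigl[\frac{5(p-1)}{96}\Bigr]_{p\equiv1\,(4)}+\Bigl[\frac{p+1}{32}\Bigr]_{p\equiv3\,(4)},\\
M_B(\Phi_3^2)=\Bigl[\frac{p-1}{36}\Bigr]_{p\equiv1\,(3)}+\Bigl[\frac{p+1}{72}\Bigr]_{p\equiv2\,(3)}+\Bigl[\frac1{18}\Bigr]_{p=3},\qquad
M_B(\Phi_1^2\Phi_3)=\Bigl[\frac1{18}\Bigr]_{p=3},\\
M_B(\Phi_8)=\Bigl[\frac14\Bigr]_{p\equiv\pm3\,(8)},\quad
M_B(\Phi_{12})=\Bigl[\frac16\Bigr]_{p\equiv5\,(12)},\quad
M_B(\Phi_5)=\Bigl[\frac15\Bigr]_{p\equiv\pm2\,(5)}+\Bigl[\frac1{10}\Bigr]_{p=5}.
\end{gather*}
\end{prop}

\begin{proof}
For $\gamma=1$ we use (\ref{masses}) and (\ref{double}), with $r=p^2+1$ and $c=p+1$. Let $P=\Phi_5$ and $p\ne5$. By the proof of Proposition \ref{r}, $\gamma$ has two eigenlines over $\kb$ and neither is special. So $2M_B(P)$ is the mass of the supergeneral curves over $\kb$ with an automorphism of order $5$. This is $4/10$ if $p\equiv\pm2\pmod5$, and $0$ otherwise.

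In all other cases $r\in\{1,2\}$ is given by Proposition \ref{r}. It remains to evaluate the right side of (\ref{double}) by means of Proposition \ref{c}. There are three kinds of pairs $(A,\gamma)$.

\emph{Jacobians.} In Lemma \ref{aut} we have $c=2$ in row b if $p\equiv1\pmod4$, in row c if $p\equiv1\pmod3$, and in row e if $p\equiv5\pmod8$. We have $c=1$ in row g, and $c=0$ for all other superspecial pairs. The masses are those of Proposition \ref{mceven}.

\emph{Products with $\gamma=(u_1,u_2)$.} Their mass is half that of the ordered data $(E_1,u_1,E_2,u_2)$. The eigenvalue $z$ of an automorphism of a supersingular elliptic curve on its Lie algebra satisfies $z^{p+1}=1$. So $c=p+1$ if the two eigenvalues agree, and $c=0$ otherwise. By (\ref{ell}), the pairs with equal eigenvalues have mass $\delta_2/16$ for $\Phi_4^2$ and, if $p\ge5$, mass $\delta_3/36$ for $\Phi_3^2$. For $p=3$ the automorphisms of order $3$ have $z=1$, and we get mass $1/72$ for each of $\Phi_3^2$ and $\Phi_1^2\Phi_3$.

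\emph{Products $E\times E$ with $\gamma(x,y)=(uy,x)$.} Their mass is half that of the pairs $(E,u)$. The eigenvalues are $\pm\sqrt z$, so $c=2$ if $z^{(p+1)/2}=-1$, and $c=0$ otherwise. We have $c=2$ in three cases:
$$\begin{array}{llll}
u=-1,&p\equiv1\ (4),&P=\Phi_4^2,&\text{mass }(p-1)/48;\\
u\text{ of order }4,&p\equiv3\ (8),&P=\Phi_8,&\text{mass }1/4;\\
u\text{ of order }6,&p\equiv5\ (12),&P=\Phi_{12},&\text{mass }1/6.
\end{array}$$
Multiplying each mass by $c$, adding, and dividing by $r$, we obtain the list.
\end{proof}

\subsection*{The case $m$ odd}
For $p\ge5$ the supersingular Weil polynomials are $(0,0)$, $(0,\pm q)$, $(0,\pm2q)$ and, if $p=5$, also $(\pm\sqrt{5q},3q)$ \cite{mn0,wa}. Let $h(\Delta)$ be the class number of the quadratic order of discriminant $\Delta$, with $h(\Delta)=0$ if $\Delta\equiv2,3\pmod4$. We put
$$h=h(-4p),\qquad h'=h(-p),\qquad H_d=h(-4dp)+h(-dp)\quad(d=1,2,3),$$
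$$\beta=\frac{B_{2,\chi}}{96}\Bigl(9-2\leg2p\Bigr)\ \text{ if }p\equiv1\ (4),\qquad \beta=\frac{B_{2,\chi}}{96}\ \text{ if }p\equiv3\ (4).$$
Here $B_{2,\chi}=24\,\zeta_{\Q(\sqrt p)}(-1)$ is the generalized Bernoulli number of the character of $\Q(\sqrt p)$.

We quote two results. The sources express them through class numbers of fields. We have rewritten them using $h(4\Delta)=\bigl(2-\leg\Delta2\bigr)h(\Delta)$, valid for $\Delta\equiv1\pmod4$, $\Delta<-3$.

\medskip\noindent{\bf Theorem A (Ibukiyama).} {\it Let $m$ be odd. For $p\ge5$,
\begin{gather*}
M_B(0,-2q)=\beta,\quad M_B(0,2q)=\frac{h-h'}{16},\quad M_B(0,0)=\frac{H_2}8,\quad M_B(0,q)=\frac{H_3}{12},
\end{gather*}
and $M_B(\pm\sqrt{5q},3q)=1/10$ if $p=5$. For $p=3$ the four displayed masses are $1/24$, $1/24$, $1/4$, $1/3$, and $M_B(\pm\sqrt{3q},2q)=1/6$. All other $M_B(f)$ vanish.}\medskip

This is \cite[Theorem 2.1]{i3}, read in the following way. By Lemma \ref{models} we may take $q=p$. The surfaces $B$ over $\kb$ correspond to the classes in the non-principal genus of binary quaternion hermitian lattices \cite[\S2]{iko}. The Frobenius endomorphisms of the $\F_p$-models of $B$ are the endomorphisms with kernel $B[F]$ that multiply the polarization by $p$. These make up the diagonal entry at $B$ of the Atkin--Lehner operator (compare \cite{i1}). By \cite[Lemma 4.1]{i3}, the trace of this operator in weight $\tau$ is therefore
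$$\sum_{B/\kb}\frac1{|\Aut B|}\sum_{\pi}\operatorname{tr}\tau(\pi/\sqrt p)=\sum_fM_B(f)\operatorname{tr}\tau(g_f).$$
Here $\tau$ is any irreducible representation of $\mathrm{USp}(4)/\{\pm1\}$, and $g_f$ has characteristic polynomial $p^{-2}f(\sqrt p\,t)$. Ibukiyama gives the trace in this form, with coefficients independent of $\tau$. By the Peter--Weyl theorem we may compare coefficients, sharing a coefficient equally between $f(t)$ and $f(-t)$ when these differ.

\medskip\noindent{\bf Theorem B (Hashimoto--Ibukiyama, Ibukiyama--Katsura).} {\it For $p\ge7$, the number of $\kb$-classes of superspecial principally polarized surfaces that have a model over $\F_p$ is}
$$\beta+\frac{h-h'}{16}+\frac{(p-1+2\delta_3)H_1}{12}+\frac{H_2}8+\frac{H_3}{12}.$$

This number is the trace of the Atkin--Lehner operator on the principal genus; see \cite{ik}, \cite{hi} and also \cite{i2}. By (M2) it equals $\sum_fM_A(f)$.

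For the rest of the section $q=p\ge5$, which is no restriction by Lemma \ref{models}, and all curves are superspecial. Let $M_d^{\pm}$ be the mass of the $d$-pairs over $\F_p$ with $\pi^2=\pm p$. For $p\ge7$ the masses $M_C(f)$ are computed by other means in \cite{da}; we obtain them together with the masses of pairs.

\begin{prop}\label{odd}
\begin{enumerate}
\item The pairs $(C,\sigma)$ over $\F_p$, with $\sigma$ an elliptic involution, all have $\pi^2=-p$. Their mass is $(h^2+3h'^2-H_1)/2$.
\item $M_2^+=M_2^-=(h+3h')/8-\delta_2/4$, and $M_3^-=M_C(0,-p)=\delta_3(H_1-1)/6$.
\item $M_C(0,0)=H_2/8-\delta_2/4$, and $M_3^+=M_C(0,p)=H_3/12-\delta_3/6$.
\item For $p=5$ we have $M_C(\pm5,15)=1/10$. The pairs $(C,\alpha)$ over $\F_5$ with $\alpha$ of order $5$ have mass $1/5$ for $\pi^2=5$, and mass $0$ for $\pi^2=-5$.
\end{enumerate}
\end{prop}

\begin{proof}
There are $H_1$ supersingular elliptic curves over $\F_p$, all with $\pi^2=-p$ and with two automorphisms. Among them, $h$ have one rational point of order $2$, and the $h'$ curves on which $(1+\pi)/2$ is an endomorphism have three \cite{wa}. Each has $2\delta_3$ rational subgroups of order $3$.

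The supersingular gluing data thus have mass $(2h^2+6h'^2)/4$. By (M2), the degenerate ones contribute $1$ for each of the $H_1/2$ supersingular $j$-invariants in $\F_p$. This proves 1.

Twisting a $d$-pair by $\rho$ replaces $\pi$ by $\pi\rho$ and preserves the automorphisms of the pair. For $d=2$ this shows that $M_2^+=M_2^-$. For $d=3$ the twist has $\gamma=\pm\rho^2$, and $\rho=1\pm\gamma$ is recovered from the twisted curve; hence $M_3^\pm=M_C(0,\pm p)$. We shall use the following remark, which holds because $\End(E_{\kb})\otimes\Q$ is a definite quaternion algebra:
\begin{enumerate}
\item[$(*)$] if an endomorphism of $J_{\kb}$ commutes with an elliptic involution, its square is not a positive non-square integer.
\end{enumerate}

Take a $d$-pair with $\pi^2=-p$, and one of its $2d$ involutions $\sigma$. We have $\pi\sigma\pi^{-1}=\sigma\rho^i$ for some $i$. Since $\pi^2$ is central, $\rho^{2i}=1$, so $\pi\sigma=\pm\sigma\pi$. With the minus sign, $\pi(\rho-\rho^{-1})$ would commute with $\sigma$ and have square $d(4-d)p$, against $(*)$. So all the $2d$ involutions are rational. Conversely, a rational triple has $\pi^2=-p$ by 1. Lemma \ref{dih} and (M2) now give
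$$4M_2^-=(h+3h')/2-\delta_2,\qquad 6M_3^-=\delta_3H_1-\delta_3.$$
This proves 2.

To prove 3 we compute in two ways the mass of the quadruples $(C,\sigma,\sigma',w)$ over $\kb$. Here $(C,\sigma,\sigma')$ is a $d$-triple, and $w$ is the Frobenius of an $\F_p$-model of $C$ such that $w\sigma=\sigma'w$ and $w\sigma'=\sigma w$.

By Lemma \ref{dih}, $w$ amounts to an isomorphism $\ph^{(p)}\simeq\hat\ph$; such isogenies are studied in \cite{cs}. Equivalently, it is a pair of isogenies $w_1\colon E\to E'$, $w_2\colon E'\to E$ of degree $p$ with $w_2\ph=\hat\ph w_1$. Call this endomorphism $\vartheta$. As $w^2/p$ is an automorphism of the triple, $w^2=\pm p$, and $\vartheta^2=w_2\ph\hat\ph w_1=dw^2$. By definiteness, $w^2=-p$ and $\vartheta^2=-dp$. Conversely, any $\vartheta\in\End E$ with $\vartheta^2=-dp$ factors uniquely as $w_2\ph$ with $\deg\ph=d$, and we take $w_1=-\hat w_2$.

The prime $p$ ramifies in $\Q(\sqrt{-dp})$. By the theorems of Deuring and Eichler \cite[Chapters 30, 42]{vo}, there are $H_d$ classes of supersingular pairs $(E,\vartheta)$, each with two automorphisms. We must discard those with $\ph=1+u$ exceptional, which occur only if $\delta_d=1$. In that case $E$ has $2d$ automorphisms and $2d$ endomorphisms $w_2$ of degree $p$. Each of these satisfies $w_2^2=-p$ and $w_2u=u^{-1}w_2$, so $(w_2(1+u))^2=-dp$. Therefore the quadruples have mass $H_d/2-\delta_d$.

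On the other hand, a quadruple gives a model of $C$ with Frobenius $\pi=w\sigma$. It satisfies $\pi^2=-p\rho^{-1}$, so its Weil polynomial is $(0,(d-2)p)$. Conversely, take a curve with this Weil polynomial and put $\rho=-\gamma^{-1}$. Choose one of the $2d$ involutions $\sigma$, and put $\sigma'=\sigma\rho$, $w=\pi\sigma$. If $\pi\sigma\pi^{-1}=\sigma\rho^i$, conjugating twice gives $\rho^{2i}=\rho^2$. So $\rho^i=\epsilon\rho$ with $\epsilon=\pm1$, and
$$w\sigma w^{-1}=\epsilon\sigma',\qquad w^2=-\epsilon p.$$
If $\epsilon=-1$, both $w$ and $\sigma-\sigma'$ commute with $\sigma-\sigma'$ and anticommute with $\sigma+\sigma'$. Then $w(\sigma-\sigma')$ commutes with $\sigma$ and has square $(4-d)p$, against $(*)$. So $\epsilon=1$ and we have a quadruple. We conclude that
$$2d\,M_C(0,(d-2)p)=H_d/2-\delta_d,$$
which proves 3.

Finally let $p=5$. The pair in row g of Lemma \ref{aut} has ten models over $\F_5$, each of mass $1/10$. Their Frobenius endomorphisms commute with $\alpha$, so they lie in $\Q(\alpha)=\Q(\zeta_5)$, and they form a coset of $\mu_{10}$. Since $\pi^2/5$ is a root of unity and $\sqrt5\in\Q(\zeta_5)$, this coset is $\sqrt5\,\mu_{10}$. Two models have $\pi^2=5$, and four have each of the polynomials $(\pm5,15)$. A curve with one of the latter polynomials has automorphism group $\langle-1,\gamma\rangle=\mu_{10}$, with four elements of order $5$. This proves 4.
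\end{proof}

\begin{cor}\label{central}
We have
$$M_C(0,-2p)=\beta-\frac{p-1}{48},\qquad M_C(0,2p)=\frac{h-h'}{16}+\frac{(p-1)H_1}{12}-\frac{H_1^2}8-\frac{p-1}{48}.$$
\end{cor}

\begin{proof}
The surfaces that are not jacobians are of two kinds. The products over $\F_p$ have Weil polynomial $(0,2p)$ and mass $H_1^2/8$. The others are Weil restrictions of elliptic curves over $\F_{p^2}$. If such a curve has Frobenius $pu$, the surface has Weil polynomial $(0,-p\operatorname{tr}u)$. The mass of these surfaces is half that of the pairs $(E,u)$: it is $(p-1)/48$ for $(0,\pm2p)$, $\delta_2/4$ for $(0,0)$, and $\delta_3/6$ for $(0,\pm p)$. With Proposition \ref{odd} this gives
$$M_A(0,0)=H_2/8,\qquad M_A(0,p)=H_3/12,\qquad M_A(0,-p)=\delta_3H_1/6.$$
For $f=(0,-2p)$ we have $r=c=p+1$, so $M_A(f)=M_B(f)=\beta$ by (\ref{double}). Subtracting these four masses from the number in Theorem B leaves
$$M_A(0,2p)=(h-h')/16+(p-1)H_1/12.$$
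For $p=5$ there are two superspecial principally polarized surfaces over $\kb$ \cite{iko}, both defined over $\F_5$. Here $\beta=11/120$, $h=H_1=H_2=2$ and $H_3=4$, and we must also subtract $1/5$ for the classes $(\pm5,15)$. The result is $19/24$, which is the value of the same formula. It only remains to remove the surfaces that are not jacobians.
\end{proof}

\section{Curves with prescribed zeta function}\label{count}
We now pass from masses to numbers of $k$-isomorphism classes.

\subsection{Supergeneral curves}
By Corollary \ref{sgaut}, a supergeneral curve over $k$ has two $k$-automorphisms, unless it is a model of $C_5$ with ten. The group $\mu_{10}$ is commutative, so Galois acts on it in the same way for all models of $C_5$. Hence the exception occurs exactly when $p\equiv\pm2\pmod5$ and $4\mid m$, and then it occurs for all ten models.

The Frobenius endomorphisms of these ten models lie in $\Q(\zeta_5)$ and form a coset of $\mu_{10}$. By supersingularity this coset is $\sqrt q\,\mu_{10}$. So one model lies in each of the classes $(\pm4\sqrt q,6q)$, and four lie in each of the classes $(\pm\sqrt q,q)$. Twice the mass counts each of them as $1/5$ instead of $1$. Thus (\ref{sgmass}) gives
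\begin{equation}\label{nsg}
\Nsg(f)=2(q+1-r)M_B(f),
\end{equation}
except that for $p\equiv\pm2\pmod5$ and $4\mid m$ we add $4/5$ if $f=(\pm4\sqrt q,6q)$, and $16/5$ if $f=(\pm\sqrt q,q)$. Whenever $M_B(f)\ne0$, Proposition \ref{r} gives $r$ in terms of $f$. For $m$ odd and $a_1\ne0$, the order of $\gamma$ is divisible by $p$, so $r=1$. The mass $M_B(f)$ is given by Proposition \ref{mbeven} and Theorem A.

This completes the count for $p=3$. In the rest of the section $p\ge5$.

\subsection{Superspecial curves, $m$ even}
By Lemma \ref{models}, $\Nsp(P)$ is the number of classes of superspecial pairs $(C,\gamma)$ over $\kb$ with characteristic polynomial $P$. For rows d--g it is given by Lemma \ref{aut}. In rows a--c all pairs but one have the same number of automorphisms, so Proposition \ref{mceven} yields
\begin{align*}
\Nsp(\Phi_1^2\Phi_2^2)&=4M_C(\Phi_1^2\Phi_2^2)+\tfrac23\delta_3=\tfrac1{24}(p-1)(p-3)+\tfrac23\delta_3,\\
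\Nsp(\Phi_4^2)&=4M_C(\Phi_4^2)+\tfrac12\delta_8=\lfloor(p+3)/8\rfloor,\\
\Nsp(\Phi_3^2)&=6M_C(\Phi_3^2)+\tfrac12\delta_3=\lfloor(p+1)/6\rfloor.
\end{align*}
For $\gamma=\pm1$ we get the number $S_p$ of superspecial curves over $\kb$, first computed in \cite{iko}. By (M1) it is the sum of $M_C(P)$ over all $P$:
\begin{equation}\label{sp}
S_p=\frac{(p-1)(p^2+25p+166)}{2880}-\frac{\delta_2}{16}+\frac{\delta_3}9+\frac{\delta_8}4+\Bigl[\frac45\Bigr]_{p\equiv4\,(5)}+\Bigl[\frac15\Bigr]_{p=5}.
\end{equation}

\subsection{Superspecial curves, $m$ odd and $\pi^2\ne\pm q$}
We may assume $q=p$. The algebra of $k$-endomorphisms of $J$ is the quartic field $\Q(\pi)$. It is $\Q(\sqrt{-1},\sqrt{2p})$ for $(0,0)$, $\Q(\sqrt{-3},\sqrt{\pm p})$ for $(0,\pm p)$, and $\Q(\zeta_5)$ for $(\pm5,15)$. In each case its roots of unity are generated by $-1$ and $\gamma$, so they form the group $\Aut C$. Hence $\Nsp(f)$ is respectively $4$, $6$ and $10$ times the mass $M_C(f)$ of Proposition \ref{odd}.

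\subsection{Superspecial curves, $m$ odd and $\pi^2=\pm q$}
Again let $q=p$. By (M1), $\Nsp(f)$ is the mass of the pairs $(C,\alpha)$ over $\F_p$. Rows d, e, f of Lemma \ref{aut} do not occur. Indeed, in rows d and e the trace of $\alpha$ on $\Lie J$ is a square root of $-3$ and of $-2$, and in row f the determinant is $\zeta_5^3$. None of these lies in $\F_p$ when the curve is superspecial.

The remaining pairs are those with $\alpha=\pm1$ and those of rows a, b, c, g. Rows c and g are counted twice, once for $\alpha$ and once for $-\alpha$. By Proposition \ref{odd},
\begin{align*}
\Nsp(0,-2p)&=2M_C(0,-2p)+M_2^++2M_3^++[2/5]_{p=5},\\
\Nsp(0,2p)&=2M_C(0,2p)+M_2^-+2M_3^-+(h^2+3h'^2-H_1)/2.
\end{align*}
Let $n_p=(p-1)/12+\delta_2/2+2\delta_3/3$ be the number of supersingular $j$-invariants. Inserting the values of Proposition \ref{odd} and Corollary \ref{central}, we obtain
\begin{align*}
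\Nsp(0,-2p)&=2\beta+\frac{H_3}6+\frac{h+3h'}8-\frac{n_p}2+\Bigl[\frac25\Bigr]_{p=5},\\
\Nsp(0,2p)&=\frac{(h-h')^2}4+h'^2+\frac{(2p-5+4\delta_3)H_1}{12}-\frac{n_p}2.
\end{align*}

\section{Number of jacobians in each supersingular isogeny class}\label{tables}
The computations of section \ref{count} prove the following result. The constants $h$, $h'$, $H_d$, $\beta$ are defined before Theorem A, $S_p$ is given by (\ref{sp}), and $n_p$ is the number of supersingular $j$-invariants.

\begin{teor}\label{main}
Let $q=p^m$ be odd and let $(a_1,a_2)$ be a supersingular Weil polynomial of degree $4$ over $k=\F_q$. The number of $k$-isomorphism classes of curves of genus 2 with this Weil polynomial is $N=\Nsg+\Nsp$, as given in Tables 1--4. An entry marked with $\pm$ holds for each sign separately. A class that does not appear contains no jacobian.
\end{teor}

\begin{center}\small
$\begin{array}{|c|c|c|}\hline
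(a_1,a_2)&\Nsg&\Nsp\\\hline
(0,0)&\frac14\bigl(q-\leg{-1}p\bigr)H_2&\frac12H_2-\delta_2\\\hline
(0,q)&\frac16\bigl(q-\leg{-3}p\bigr)H_3&\frac12H_3-\delta_3\\\hline
(0,-q)&0&\delta_3(H_1-1)\\\hline
(0,2q)&\frac18(q-p)(h-h')&\frac14(h-h')^2+h'^2+\frac1{12}(2p-5+4\delta_3)H_1-\frac12n_p\\\hline
(0,-2q)&2(q-p)\beta&2\beta+\frac16H_3+\frac18(h+3h')-\frac12n_p+[\frac25]_{p=5}\\\hline
(\pm\sqrt{5q},3q),\ p=5&q/5&1\\\hline
\end{array}$\\*[6pt]
{\it Table 1: $p\ge5$, $m$ odd}
\end{center}

\begin{center}\small
$\begin{array}{|c|c|c|}\hline
(a_1,a_2)&\Nsg&\Nsp\\\hline
(\pm4\sqrt q,6q)&\frac{(p^2-1)(q-p^2)}{2880}+[\frac45]_{p\equiv\pm2\,(5),\ 4\mid m}&S_p\\\hline
(\pm2\sqrt q,3q)&\bigl[\frac{(p-1)(q-1)}{18}\bigr]_{p\equiv1\,(3)}+\bigl[\frac{(p+1)(q-1)}{36}\bigr]_{p\equiv2\,(3)}&\lfloor(p+1)/6\rfloor\\\hline
(\pm\sqrt q,q)&\bigl[\frac25(q+1+[8]_{4\mid m})\bigr]_{p\equiv\pm2\,(5)}+[\frac q5]_{p=5}&[4]_{p\equiv4\,(5)}+[1]_{p=5}\\\hline
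(0,2q)&\bigl[\frac{5(p-1)(q-1)}{48}\bigr]_{p\equiv1\,(4)}+\bigl[\frac{(p+1)(q-1)}{16}\bigr]_{p\equiv3\,(4)}&\lfloor(p+3)/8\rfloor\\\hline
(0,q)&0&2\delta_3\\\hline
(0,0)&\bigl[\frac{q-1}2\bigr]_{p\equiv\pm3\,(8)}&2\delta_8\\\hline
(0,-q)&\bigl[\frac{q-1}3\bigr]_{p\equiv5\,(12)}&0\\\hline
(0,-2q)&0&\frac{(p-1)(p-3)}{24}+\frac23\delta_3\\\hline
\end{array}$\\*[6pt]
{\it Table 2: $p\ge5$, $m$ even}
\end{center}

\begin{center}\small
$\begin{array}{|c|c|c|c|c|}\hline
(a_1,a_2)&(0,0)&(0,q)&(0,\pm2q)&(\pm\sqrt{3q},2q)\\\hline
N&(q+1)/2&2q/3&(q-3)/12&q/3\\\hline
\end{array}$\\*[6pt]
{\it Table 3: $p=3$, $m$ odd}
\end{center}

\begin{center}\small
$\begin{array}{|c|c|c|c|c|c|c|}\hline
(a_1,a_2)&(\pm4\sqrt q,6q)&(\pm2\sqrt q,3q)&(\pm\sqrt q,0)&(\pm\sqrt q,q)&(0,2q)&(0,0)\\\hline
N&\frac{q-9}{360}+[\frac45]_{4\mid m}&\frac q9&\frac q9&\frac25(q+1+[8]_{4\mid m})&\frac{q-1}4&\frac{q-1}2\\\hline
\end{array}$\\*[6pt]
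{\it Table 4: $p=3$, $m$ even}
\end{center}

The classes $(\pm4\sqrt q,6q)$ are those of the maximal and minimal curves, so these are now counted over every field of square order. For $p=3$ the entries add up to $2q+[8]_{4\mid m}$, and the nonzero ones are exactly the classes listed in \cite[Theorem 1.1]{ho}.

For $p\ge5$ the tables show something that does not happen in characteristic 2 or 3: some classes contain jacobians, but their number does not grow with $m$. For $m$ odd these are $(0,-q)$ with $p\equiv2\pmod3$, and $(0,2q)$ with $p\equiv7\pmod8$. For $m$ even they are $(0,-2q)$ for all $p$, $(0,q)$ with $p\equiv2\pmod3$, $(0,0)$ with $p\equiv7\pmod8$, and $(\pm\sqrt q,q)$ with $p\equiv4\pmod5$. Every curve in these classes is superspecial.

\end{document}
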